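# Splitting of a gap in the sine process: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fahs and Krasovsky found the uniform asymptotics of the sine-kernel determinant as one large gap splits into two, by a double-scaling Riemann–Hilbert analysis. We give a short proof based on Cauchy's theorem and one orthogonal projection. It needs a weaker hypothesis and gives a smaller error term. The same argument proves their companion theorem on Toeplitz determinants.

## 1. Introduction

For a bounded set $X\subset\mathbb R$ let
$$P_s(X)=\det(1-K)_{L^2(X)},\qquad K(x,y)=\frac{\sin s(x-y)}{\pi(x-y)}.$$
Fix $\alpha<0<\beta$. For small $\nu>0$ put
$$I=(\alpha,\beta),\qquad B=(-\nu,\nu),\qquad A=(\alpha,-\nu)\cup(\nu,\beta),$$
$$a=\sqrt{|\alpha\beta|},\qquad \gamma=\frac{\beta^{-1}-\alpha^{-1}}8,\qquad L=\log\frac1{\gamma\nu},\qquad \omega=\frac{sa}{L}=k+\xi,$$
where $k\ge0$ is an integer and $\xi\in[-\frac12,\frac12)$. Let
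$$\kappa_j=4^{-j-1/2}\sqrt{2j+1}\,\frac{(2j)!}{j!^2}$$
be the leading coefficient of the $j$-th orthonormal Legendre polynomial on $[-2,2]$, and let $\kappa_{-1}=0$. With $G$ the Barnes function, define
$$c(k)=-\sum_{j=0}^{k-1}\log(2\pi\kappa_j^2)=\log\left(\frac{2^{2k^2-k}}{\pi^k}\,\frac{G(k+1)^4}{G(2k+1)}\right),$$
$$\delta_k(\xi)=\log\left(1+2\pi\kappa_{k-1}^2(\gamma\nu)^{1+2\xi}\right)+\log\left(1+(2\pi\kappa_k^2)^{-1}(\gamma\nu)^{1-2\xi}\right),$$
$$\Lambda=sa\left(\omega-\frac{\xi^2}{\omega}\right)+c(k)+\delta_k(\xi).$$

**Theorem 1.** *As $s\to\infty$, uniformly for $0<\nu\le1/s$,*
$$\log P_s(A)=\log P_s(I)+\Lambda+O\left(\frac1s+\frac1L+s^2\nu^2\right).\tag{1}$$
*If moreover $k\ge1$, then*
$$\begin{aligned}\log P_s(A)={}&s^2\left(-\frac{(\beta-\alpha)^2}8+\frac{|\alpha\beta|}{L}\right)-\frac12\log s+\frac14\log L-\xi^2L+\log\left(1+(\gamma\nu)^{1-2|\xi|}\right)\\&-\frac14\log\frac{(\beta-\alpha)a}{2}+\frac16\log2+6\zeta'(-1)+O\left(\frac Ls+\frac1L+s^2\nu^2\right).\end{aligned}\tag{2}$$

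For the Toeplitz version, put
$$D_n(J)=\det\left(\int_Je^{i(j-l)\theta}\frac{d\theta}{2\pi}\right)_{j,l=0}^{n-1},\qquad J_X=(-\pi,\pi]\setminus\frac{2s}{n}X.$$

**Theorem 2.** *As $s\to\infty$, uniformly for $0<\nu\le1/s$ and $n\ge s^2$,*
$$\log D_n(J_A)=\log D_n(J_I)+\Lambda+O\left(\frac1s+\frac1L+s^2\nu^2+\frac{s^2}{n}\right).$$

### Previous results

The asymptotics for one gap are
$$\log P_s(I)=-\frac{(\beta-\alpha)^2s^2}{8}-\frac14\log\frac{(\beta-\alpha)s}{2}+c_0+O(1/s),\qquad c_0=\frac{\log2}{12}+3\zeta'(-1).\tag{3}$$
Deift, Its and Zhou [3] proved this up to the value of the Widom–Dyson constant $c_0$, which was established by Krasovsky [8] and Ehrhardt [4]. We use (3) only to pass from (1) to (2).

Formulas (1) and (2) form the main theorem of Fahs and Krasovsky [6, Theorem 1.1]. They assume $\nu<\nu_0$, where $\nu_0\to0$ and $s\nu_0\log\nu_0^{-1}\to0$. Their error in (1) is
$$O\left(\max\{s\nu_0\log\nu_0^{-1},\ 1/\log\nu_0^{-1},\ 1/s\}\right).$$
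For (2) they also assume $\nu>\nu_1$ with $s/\log\nu_1^{-1}\to\infty$, and $1/s$ is replaced by $(\log\nu_1^{-1})/s$. Their Toeplitz theorem assumes $s^3/n\to0$ and has the additional error $O(s^3/n)$.

Theorems 1 and 2 contain these statements. Indeed, in their range $s\nu\le1$, $s^2\nu^2\le s\nu_0\log\nu_0^{-1}$ and $1/L=O(1/\log\nu_0^{-1})$, while $\nu>\nu_1$ gives $L=O(\log\nu_1^{-1})$.

In a later Riemann–Hilbert analysis [7], the same authors obtained (2) with error $o(1)$ when $2\nu>s^{-5/4}$ and $s\nu\to0$. To my knowledge, [6] contains the only earlier proof of the uniform formula (1). It applies nonlinear steepest descent to polynomials orthogonal on two arcs, with two Bessel parametrices, a Legendre parametrix of growing degree and a corrected outer parametrix. It then integrates a differential identity through every transition $k\to k+1$.

### What is new

The main contribution is the proof; the better error terms are a by-product. We write $P_s(A)/P_s(I)$ as a series of positive terms indexed by the number $m$ of particles in $B$. The key estimate, Proposition 3, shows that the $m$-th integrand is a Cauchy determinant up to a factor $e^{O(m/s)}$, uniformly for $m$ up to a constant times $s$. The integrals then reduce to Legendre integrals, and the three terms $m=k-1,k,k+1$ give $e^\Lambda$. No Riemann–Hilbert problem, parametrix or Toeplitz approximation is used for Theorem 1, and no result of [6] or [7] is used anywhere.

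Several ingredients are classical. The series is the expansion in Janossy densities; see Borodin and Soshnikov [2]. Summing over the number of particles in a new component follows Eynard's treatment of the birth of a cut [5]. Approximating an extremal function on a slit by the sum of two boundary values, with a Faber-type truncation, goes back to Widom [9]. Szegő kernels also describe reproducing kernels of planar Coulomb gases outside the droplet [1].

## 2. A series of positive terms

Let $E=\mathbb R\setminus I$. Let $\mathcal H\subset L^2(\mathbb R)$ be the Paley–Wiener space of functions
$$f(z)=\int_{-s}^s\phi(t)e^{itz}\,dt,\qquad\phi\in L^2(-s,s).$$
Its reproducing kernel is $K$. For bounded $X$, the restriction $r_X:\mathcal H\to L^2(X)$ is Hilbert–Schmidt and $r_Xr_X^*$ has kernel $K$. Thus $P_s(X)=\det(1-r_X^*r_X)$.

The operator $Q=1-r_I^*r_I$ satisfies $\langle Qf,f\rangle=\int_E|f|^2$. It is injective by analyticity, hence invertible by the Fredholm alternative. So $\mathcal H$ is also a Hilbert space in the norm of $L^2(E)$, with reproducing kernel
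$$R(\cdot,y)=Q^{-1}K(\cdot,y).$$
We have $1-r_A^*r_A=Q+r_B^*r_B$, and $r_BQ^{-1}r_B^*$ has kernel $R$. Fredholm's expansion therefore gives
$$\frac{P_s(A)}{P_s(I)}=\det(1+r_BQ^{-1}r_B^*)=\sum_{m\ge0}Z_m,\qquad Z_m=\frac1{m!}\int_{B^m}\det[R(x_i,x_j)]_{i,j=1}^m\,d^mx.\tag{4}$$
Here $Z_0=1$, and $Z_m\ge0$ because the integrand is a Gram determinant.

## 3. The key estimate

Let $\Omega=\mathbb C\setminus E$, and let $\Gamma$ be the circle with diameter $[\alpha,\beta]$. Subscripts $\pm$ denote boundary values on $E$ from above and below. For $z\in\Omega$ and $x\in I$ put
$$g(z)=\sqrt{(z-\alpha)(\beta-z)}\quad(\operatorname{Re}g>0),\qquad \Theta(z)=e^{-sg(z)},\qquad v(x)=\frac14\log\frac{x-\alpha}{\beta-x}.$$
We use only three properties of $\Theta$ and $\mathcal H$.

* **(H1)** $\Theta$ is bounded and analytic in $\Omega$ and positive on $I$. It extends continuously to each side of $E$, with $|\Theta_\pm|=1$.
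* **(H2)** $\mathcal H$ consists of the meromorphic functions $f$ on $\mathbb C$ such that $f\in L^2(\mathbb R)$ and $f\Theta$ is bounded in $\Omega$. For these, $f\Theta\to0$ as $z\to\infty$.
* **(H3)** $\Theta$ has no zeros on or inside $\Gamma$, and $|\Theta|^2\le e^{-s|g|}$ on $\Gamma$.

Property (H1) holds because $g_\pm$ is imaginary. Since $\operatorname{Re}g=|\operatorname{Im}z|+O(1)$, the first part of (H2) is the Paley–Wiener theorem. The decay follows by integration by parts for smooth $\phi$, and by $L^1$ approximation in general. On $\Gamma$ we have $\operatorname{Re}g^2\ge0$, so $\operatorname{Re}g\ge|g|/\sqrt2$, which gives (H3).

**Proposition 3.** *Let $d>0$, and let $x_1,\dots,x_m\in[\alpha+d,\beta-d]$ be distinct. Then*
$$\det[R(x_i,x_j)]=\mu\,\prod_{i<j}\tanh^2\big(v(x_i)-v(x_j)\big)\prod_{j}\frac{v'(x_j)}{2\pi\,\Theta(x_j)^2},\tag{5}$$
*where $0\le\mu\le2^m$ always, and $|\log\mu|\le Cm/s$ if $m\le\varepsilon s$. The constants $C,\varepsilon>0$ depend only on $d$ and an upper bound for $\beta-\alpha$.*

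*Proof.* An affine change of variable, which replaces $s$ by $s(\beta-\alpha)/2$ and preserves $\mu$, lets us assume $I=(-1,1)$. Then $g=\sqrt{1-z^2}$ and $\Gamma$ is the unit circle. The function
$$w(z)=\frac{z}{1+g},\qquad\text{with}\qquad z=\frac{2w}{1+w^2},\qquad w'=\frac1{g(1+g)},\qquad w^2=\frac{1-g}{1+g},$$
maps $\Omega$ conformally onto the unit disc. It sends the two sides of $E$ to the unit circle, and $w=\tanh v$ on $I$.

Let $\rho=\sqrt{w'/2\pi}$, positive on $I$. It is $O(1/|z|)$ at infinity and $O(|z\mp1|^{-1/4})$ at $\pm1$. The singularities at $\pm1$ are therefore harmless in all contour deformations below. On the upper side of $E$, the quantity $w'/w=1/(zg)$ is a positive multiple of $i$. Hence $\rho_+^2=iw_+|\rho_+|^2$, that is,
$$\overline{\rho_+}=-i\rho_+/w_+.\tag{6}$$

Put $w_j=w(x_j)$ and $\sigma_j(w)=1/(1-w_jw)$. Let $V$ be the real span of $\sigma_1,\dots,\sigma_m$, with inner product $(p,q)=\frac1{2\pi}\int_{|w|=1}p\bar q\,|dw|$. Then $(\sigma_i,\sigma_j)=1/(1-w_iw_j)$. For $p\in V$ define two functions on $\Omega$:
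$$\Phi_p=\Theta^{-1}\rho\;p(w),\qquad \Psi_p=\Theta\,\rho\;w^{-1}p(1/w).$$
Since $\Psi_{\sigma_j}=\Theta\rho/(w-w_j)$, the function $\Psi_p$ has poles only at the $x_j$ and is $O(1/|z|)$ at infinity. Both functions are real on $I$, so their boundary values on the two sides of $E$ are conjugate. By (6) and $|\Theta_\pm|=|w_\pm|=1$,
$$\Phi_{p,-}=-i\Psi_{p,+},\qquad\Phi_{p,+}=i\Psi_{p,-}.\tag{7}$$
Define the real function
$$h_p=\Phi_{p,+}+\Phi_{p,-}=-i(\Psi_{p,+}-\Psi_{p,-})\in L^2(E).$$
Let $\Pi$ be the orthogonal projection of $L^2(E)$ onto its closed subspace $\mathcal H$. Write $\|\Psi\|_\Gamma^2=\int_\Gamma|\Psi|^2|dz|$.

**Step 1: $\mu$ is a Gram determinant.** For $f\in\mathcal H$, the function $f\Psi_{\sigma_j}$ is $o(1/|z|)$ at infinity by (H2). The residue theorem in $\Omega$ gives
$$\int_Efh_{\sigma_j}\,dx=-i\oint_{\partial\Omega}f\Psi_{\sigma_j}\,dz=2\pi\frac{f\Theta\rho}{w'}(x_j)=\frac{\Theta(x_j)}{\rho(x_j)}f(x_j).$$
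Thus $R(\cdot,x_j)=\rho(x_j)\Theta(x_j)^{-1}\,\Pi h_{\sigma_j}$. Take Gram determinants and change to an orthonormal basis $p_1,\dots,p_m$ of $V$:
$$\det[R(x_i,x_j)]=\det M\cdot\det\left[\frac1{1-w_iw_j}\right]\prod_j\frac{\rho(x_j)^2}{\Theta(x_j)^2},\qquad M_{ij}=\langle\Pi h_{p_i},\Pi h_{p_j}\rangle_E.$$
Cauchy's determinant formula reads
$$\det\left[\frac1{1-w_iw_j}\right]=\prod_{i<j}\left(\frac{w_i-w_j}{1-w_iw_j}\right)^2\prod_j\frac1{1-w_j^2}.$$
Since $w=\tanh v$, we obtain (5) with $\mu=\det M$.

The substitution $|\rho|^2dx=|dw|/2\pi$ gives
$$\int_E\left(\Phi_{p,+}\overline{\Phi_{q,+}}+\Phi_{p,-}\overline{\Phi_{q,-}}\right)dx=(p,q).\tag{8}$$
Hence $M_{jj}\le\|h_{p_j}\|_E^2\le2$, and $0\le\mu\le2^m$ by Hadamard's inequality.

**Step 2: $p\mapsto h_p$ is nearly an isometry.** By (7) and (8),
$$\langle h_p,h_q\rangle_E=(p,q)-2\operatorname{Re}\int_E\Psi_{p,+}\Psi_{q,+}\,dx.$$
The product $\Psi_p\Psi_q$ is analytic in $\{|z|>1,\ \operatorname{Im}z>0\}$ and is $O(|z|^{-2})$ at infinity. Move the integral to the upper half of $\Gamma$ and use $|\Psi_p(\bar z)|=|\Psi_p(z)|$. This gives
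$$|\langle h_p,h_q\rangle_E-(p,q)|\le\|\Psi_p\|_\Gamma\|\Psi_q\|_\Gamma.\tag{9}$$

**Step 3: $h_p$ is nearly in $\mathcal H$.** Put $H=\Phi_p-i\Psi_p$ in the upper half-plane and $H=\Phi_p+i\Psi_p$ in the lower half-plane. By (7), $H_+=H_-=h_p$ on $E$. So $H$ continues meromorphically to $|z|>1$, and it is analytic in a thin annulus just outside $\Gamma$.

Let $U(z)=\sum_{l\ge0}b_lz^{-l-1}$ be the part with negative powers of the Laurent series of $H$ in that annulus. Then $f=H-U$ continues analytically into the closed unit disc. Outside the disc,
$$f\Theta=\rho\,p(w)\mp i\Theta\Psi_p-\Theta U$$
has no poles and is $O(1/|z|)$ at infinity. So $f\in\mathcal H$ by (H2), and $h_p-f=U$ on $E$.

Since $\Phi_p$ is analytic inside $\Gamma$,
$$b_l=\frac1{2\pi i}\oint_\Gamma Hz^l\,dz=\frac1{2\pi i}\oint_\Gamma(H-\Phi_p)z^l\,dz,$$
and $|H-\Phi_p|=|\Psi_p|$. Substitute $t=1/x$, then apply Hilbert's inequality and Bessel's inequality:
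$$\begin{aligned}\|(1-\Pi)h_p\|_E^2&\le\int_E|U|^2dx=\int_{-1}^1\Big|\sum_lb_lt^l\Big|^2dt\\&\le2\sum_{j,l\ge0}\frac{|b_j||b_l|}{j+l+1}\le2\pi\sum_l|b_l|^2\le\|\Psi_p\|_\Gamma^2.\end{aligned}$$
Now $M_{ij}=\langle h_{p_i},h_{p_j}\rangle_E-\langle(1-\Pi)h_{p_i},(1-\Pi)h_{p_j}\rangle_E$. Together with (9), this yields
$$|M_{ij}-\delta_{ij}|\le2\|\Psi_{p_i}\|_\Gamma\|\Psi_{p_j}\|_\Gamma.\tag{10}$$

**Step 4: $\Psi_{p_j}$ is small on $\Gamma$.** Choose the Takenaka–Malmquist basis
$$p_j(w)=\frac{\sqrt{1-w_j^2}}{1-w_jw}\prod_{l<j}\frac{w-w_l}{1-w_lw}.$$
These functions lie in $V$ by partial fractions. They are orthonormal because each factor in the product is unimodular on $|w|=1$, and pairing with $\sigma_i$ is evaluation at $w_i$. For this basis,
$$|\Psi_{p_j}|^2=|\Theta\rho|^2\,\frac{1-w_j^2}{|w-w_j|^2}\prod_{l<j}\left(1+\frac{(1-w_l^2)(1-|w|^2)}{|w-w_l|^2}\right).$$
For $z\in\Gamma$, the distances $|w(z)-w_l|$ are bounded below, since the $w_l$ lie in a fixed compact subset of the open set $w(\{|z|<1\})$. Also $|1+g|\ge1$, so
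$$|\rho|^2\le1/|g|,\qquad 1-|w|^2\le|1-w^2|\le2|g|.$$
If $m\le\varepsilon s$ with $\varepsilon$ small, (H3) therefore gives
$$|\Psi_{p_j}|^2\le\frac{C}{|g|}e^{-(s-Cm)|g|}\le\frac C{|g|}e^{-s|g|/2}\qquad\text{on }\Gamma.$$
For $0\le\theta\le\pi/2$ we have $|g(e^{i\theta})|=\sqrt{2\sin\theta}\ge\sqrt\theta$. By symmetry,
$$\|\Psi_{p_j}\|_\Gamma^2\le4C\int_0^\infty e^{-s\sqrt\theta/2}\,\frac{d\theta}{\sqrt\theta}=\frac{16C}s.$$

By (10), every entry of $Y=M-1$ has modulus at most $C_1/s$. Hence $\|Y\|\le C_1m/s$ and $|\operatorname{tr}Y^r|\le(C_1m/s)^r$. Decrease $\varepsilon$ so that $C_1\varepsilon\le\frac12$. Then
$$|\log\mu|=\Big|\sum_{r\ge1}\frac{(-1)^{r-1}}r\operatorname{tr}Y^r\Big|\le\frac{2C_1m}s.\qquad\square$$

## 4. Proof of Theorem 1

From now on, constants depend only on $\alpha$ and $\beta$, and $s$ is large. Since $\nu\le1/s$, the number $L$ is also large. We apply Proposition 3 with $d=\frac12\min(|\alpha|,\beta)$.

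### The individual terms

We have $v'(0)=2\gamma$ and $g(0)=a$. Parametrize the interval $v(B)$ by $v=v_*+bt$ with $-2<t<2$. Taylor's formula gives
$$b=\frac{v(\nu)-v(-\nu)}4=\gamma\nu\,e^{O(\nu^2)},\qquad v_*=v(0)+O(\nu^2),\qquad x=\frac{\nu t}2+O(\nu^2).$$
With $\tau=s\nu g'(0)$, it follows that
$$\tanh\big(v(x_i)-v(x_j)\big)=\gamma\nu\,(t_i-t_j)\,e^{O(\nu^2)},\qquad 2sg(x)=2sa+\tau t+O(s\nu^2).$$
Let $W_m$ be the result of substituting (5) into $Z_m$ and replacing $\mu$ by $1$. Then
$$W_m=(2\pi)^{-m}e^{2sam}(\gamma\nu)^{m^2}S_m(\tau)\,e^{O(m^2\nu^2+ms\nu^2)},$$
where
$$S_m(\tau)=\frac1{m!}\int_{[-2,2]^m}F\,d^mt,\qquad F=e^{\tau\sum_it_i}\prod_{i<j}(t_i-t_j)^2.$$

Heine's formula gives $S_m(0)=\prod_{j=0}^{m-1}\kappa_j^{-2}$. To remove $\tau$, use the standard integration by parts known as the loop equation. Direct differentiation shows that
$$\sum_i\frac{\partial}{\partial t_i}\left[(4-t_i^2)F\right]=\Big(-2m\sum_it_i+\tau\sum_i(4-t_i^2)\Big)F.$$
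The left side integrates to zero, and $0\le\sum_i(4-t_i^2)\le4m$. Hence $|S_m'(\tau)|\le2|\tau|S_m(\tau)$ for all real $\tau$, and so $|\log(S_m(\tau)/S_m(0))|\le\tau^2$. Thus, uniformly in $m$,
$$W_m=T_m\,e^{O(\nu^2(s+m)^2)},\qquad T_m:=\exp\left(c(m)+2sam-Lm^2\right).\tag{11}$$
With $\eta=\nu^2$, Proposition 3 now yields
$$\begin{aligned}Z_m&=T_m\,e^{O(m/s+\eta s^2)}&&(m\le\varepsilon s),\\0\le Z_m&\le2^mT_m\,e^{C\eta m^2}&&(m>\varepsilon s).\end{aligned}\tag{12}$$

### The sum

**Lemma 4.** *If (12) holds for some $\eta$ with $0\le\eta\le2/s^2$, then*
$$\log\sum_{m\ge0}Z_m=\Lambda+O\left(\frac1s+\frac1L+\eta s^2\right).$$

*Proof.* Stirling's formula gives $2\pi\kappa_j^2=1+O(1/j)$, so $|c(m+1)-c(m)|\le C$ for all $m$. Since
$$\log T_m=c(m)+L\omega^2-L(m-\omega)^2,$$
we have $\log T_k=c(k)+sa(\omega-\xi^2/\omega)$, and for $j\ge-k$,
$$\frac{T_{k+j}}{T_k}=e^{c(k+j)-c(k)}(\gamma\nu)^{j^2-2j\xi}\le e^{C|j|}(\gamma\nu)^{|j|(|j|-1)}.\tag{13}$$
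Put $u_\pm=T_{k\pm1}/T_k$, with $T_{-1}=0$. By (13), $\delta_k(\xi)=\log[(1+u_-)(1+u_+)]$ and $u_-u_+=O(\nu^2)$. Therefore
$$T_{k-1}+T_k+T_{k+1}=e^\Lambda\left(1+O(\nu^2)\right).$$

Split the series into three parts.

* For $|m-k|\le1$ we have $m/s\le a/L+2/s\le\varepsilon$. By (12), these terms sum to $\exp\left(\Lambda+O(1/s+1/L+\eta s^2)\right)$.
* The other terms with $m\le\varepsilon s$ satisfy $Z_m\le CT_m$. By (13), they sum to $O(\nu^2T_k)$.
* For $m>\varepsilon s$ we have $2sam\le(2a/\varepsilon)m^2$, so $Z_m\le e^{(C-L)m^2}\le e^{-m}$. Since $1=T_0=O(T_k)$ by (13), these terms sum to $O(e^{-\varepsilon s}T_k)$.

As $T_k\le e^\Lambda$ and $\nu\le1/s$, the last two parts are $O(1/s)$ relative to the first. $\square$

Formula (1) follows from (4) and Lemma 4.

For (2), let $k\ge1$, so that $1/k=O(L/s)$. The standard expansion
$$\log G(z+1)=\tfrac{z^2}2\log z-\tfrac34z^2+\tfrac z2\log2\pi-\tfrac1{12}\log z+\zeta'(-1)+O(z^{-2})$$
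gives
$$c(k)=-\tfrac14\log k+c_0+O(k^{-2})=-\tfrac14\log(sa/L)+c_0+O(1/k).$$
Moreover,
$$\delta_k(\xi)=\log\left(1+(\gamma\nu)^{1-2|\xi|}\right)+O(1/k+\nu),\qquad sa\left(\omega-\frac{\xi^2}\omega\right)=\frac{s^2a^2}L-\xi^2L.$$
Substituting these and (3) into (1) gives (2). $\square$

## 5. Proof of Theorem 2

We apply the same argument to a different pair $(\mathcal H,\Theta)$.

**Reduction to even order.** The ratio $D_{N+1}(J)/D_N(J)$ is the minimum of $\int_J|q(e^{i\theta})|^2\frac{d\theta}{2\pi}$ over monic polynomials $q$ of degree $N$. Since $J_A\supset J_I$, the quotient $D_N(J_A)/D_N(J_I)$ is nondecreasing in $N$ when the arcs are held fixed. It therefore suffices to prove the stated formula for this quotient when $N$ is even and $|N-n|\le1$.

**Transfer to the line.** Put $\lambda=n/s$, so that $\lambda^{-2}\le1/n$, and substitute $y=\lambda\tan(\theta/2)$. The functions
$$\varphi_j(y)=\frac{\sqrt{\lambda/\pi}}{\lambda-iy}\left(\frac{\lambda+iy}{\lambda-iy}\right)^j,\qquad-\frac N2\le j<\frac N2,$$
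satisfy $\varphi_j\overline{\varphi_l}\,dy=e^{i(j-l)\theta}d\theta/2\pi$. They form an orthonormal basis of
$$\mathcal H=\left\{\frac{q(y)}{(y^2+\lambda^2)^{N/2}}:\ q\text{ a polynomial of degree less than }N\right\}\subset L^2(\mathbb R).$$
Hence $D_N(J_X)=\det(1-r_{\tilde X}^*r_{\tilde X})$, where $\tilde X$ is the image of $X$ under $x\mapsto\tilde x=\lambda\tan(x/\lambda)$. Section 2 applies unchanged and expresses $D_N(J_A)/D_N(J_I)$ as the series in (4). Here $\alpha,\beta,\nu$ are replaced by $\tilde\alpha,\tilde\beta,\tilde\nu$, which differ from them by factors $1+O(1/n)$. Define $E,\Omega,\Gamma,g,v$ using the new endpoints.

**The function $\Theta$.** Let $\ell(z)=\ell_0+\ell_1z$ have real coefficients and satisfy $\ell(i\lambda)=g(i\lambda)$. Put
$$\Theta=\left(\frac{\ell-g}{\ell+g}\right)^{N/2}.$$
The real quadratic $\ell^2-g^2$ vanishes at $\pm i\lambda$, so it equals $(1+\ell_1^2)(z^2+\lambda^2)$. At these two points $\ell+g=2g\ne0$. Thus $\ell+g$ never vanishes, and the only zeros of $\Theta$ are $\pm i\lambda$, each of order $N/2$. We have $|\Theta_\pm|=1$ because $g_\pm$ is imaginary. Also $|\Theta|\to1$ at infinity, because $g\sim\mp iz$ in the two half-planes. This proves (H2).

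Next, $g(i\lambda)=\lambda+\frac i2(\tilde\alpha+\tilde\beta)+O(1/\lambda)$, so $\ell=\lambda(1+O(\lambda^{-2}))$ on and inside $\Gamma$. There,
$$\Theta=\exp\left(-N\operatorname{artanh}(g/\ell)\right)=\exp\left(-sg\,(1+O(1/n))\right).\tag{14}$$
In particular $\Theta>0$ on $\tilde I$, which completes (H1). Since $\operatorname{Re}g\ge|g|/\sqrt2$ on $\Gamma$, (H3) also holds for large $s$.

**Conclusion.** Proposition 3 now applies. By (14), replacing $\Theta$ by $e^{-sg}$ changes $W_m$ by a factor $e^{O(ms/n)}$. Replacing $\tilde\alpha,\tilde\beta,\tilde\nu$ by $\alpha,\beta,\nu$ changes $T_m$ in (11) by a factor $e^{O((ms+m^2)/n)}$. So (12) holds with $\eta=\nu^2+1/n\le2/s^2$, and Lemma 4 proves Theorem 2. $\square$
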